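\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\bg}{\bar g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[One-sided volume comparison]{Volume comparison with respect to scalar curvature under a one-sided bound on the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

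\begin{abstract}
Yuan proved that a lower bound on scalar curvature controls the volume of metrics $g$ that are $C^2$-close to a strictly stable Einstein metric $\bar g$. We replace $C^2$-closeness by the inequality $g\ge(1-\varepsilon_0)\bar g$, and strict stability by a necessary condition. For negative Einstein metrics nothing else is required. If $Ric_{\bar g}=(n-1)\lambda\bar g$ with $\lambda>0$, the comparison holds for metrics of nearly the same volume whose first Laplace eigenvalue stays above $\frac{n-2}{2}\lambda$, and this constant is optimal. We also prove the corresponding rigidity theorem for Ricci-flat metrics. No spin assumption or upper bound on the dimension is needed.
\end{abstract}

\maketitle

\section{Introduction}

Bishop's theorem bounds volume in terms of Ricci curvature. Scalar curvature gives no such bound in general, since the two quantities can usually be deformed independently \cite{CEM}. Near a stable Einstein metric the situation is different, and it is natural to ask how near one has to be.

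Throughout, $(M^n,\bg)$ is a closed connected Einstein manifold with $n\ge3$ and
$$Ric_{\bg}=(n-1)\lambda\bg .$$
It is \emph{stable} (\emph{strictly stable}) if $-\Delta_E=-\Delta-2Rm$ is nonnegative (positive) on transverse-traceless, or TT, tensors. Our starting point is the following result.

\begin{theorem}[Yuan {\cite[Theorem B]{Yuan}}]\label{yuan}
Let $\bg$ be strictly stable with $\lambda\neq0$. If $g$ is sufficiently $C^2$-close to $\bg$ and $R_g\ge R_{\bg}$, then $\lambda(V(g)-V(\bg))\le0$, with equality only if $g$ is isometric to $\bg$.
\end{theorem}

The hyperbolic case is due to Besson, Courtois and Gallot \cite{BCG}. Dai, Wang and Wei \cite{DWW1,DWW2} treated metrics with parallel spinors and negative K\"ahler--Einstein metrics with integrable complex deformations. Dahl and Kr\"oncke \cite{DK} discuss equivalent forms of the local statement. For the sphere, Bray conjectured that closeness can be replaced by an almost optimal lower bound on Ricci curvature. This was proved by Jiang, Li and Wang \cite{JLW}; see also \cite{Zhang,Kwong}.

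In another direction, Mazurowski and Yao showed that scalar curvature lower bounds pass to limits of three-manifolds under a one-sided Lipschitz bound and convergence of volume \cite{MY1}. For convergence in measure with bi-Lipschitz control, see \cite{Lee,MY2}. Such limit theorems allow an error that tends to zero, so they do not give an exact volume inequality. We prove the exact inequality under one-sided hypotheses.

\begin{definition}
The metric $\bg$ satisfies the \emph{smooth comparison} if the following holds in some $C^m$-neighborhood of $\bg$, for some $m$. When $\lambda\ne0$, the bound $R_g\ge R_{\bg}$ implies $\lambda(V(g)-V(\bg))\le0$. When $\lambda=0$, no metric has positive scalar curvature.
\end{definition}

This holds for strictly stable metrics \cite[Theorems B and C]{Yuan} and for the metrics of \cite{DWW1,DWW2} mentioned above. It is clearly necessary for each theorem below.

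\begin{definition}
A smooth metric $g$ \emph{lies $(\delta,\e_0)$-above} $\bg$ if $g\ge\delta\bg$ everywhere and $g\ge(1-\e_0)\bg$ outside a set of $\bg$-volume at most $\e_0$.
\end{definition}

The main example is $g\ge(1-\e_0)\bg$. There is no upper bound on $g$, on its derivatives or on its diameter, and no bound on Ricci curvature.

\begin{thmA}
Suppose $\lambda<0$ and $\bg$ satisfies the smooth comparison. For every $\delta\in(0,1)$ there is $\e_0>0$ such that every metric $g$ lying $(\delta,\e_0)$-above $\bg$ with $R_g\ge R_{\bg}$ satisfies
$$V(g)\ge V(\bg).$$
If equality holds, then $g$ is Einstein, and it is isometric to $\bg$ when $\bg$ is strictly stable.
\end{thmA}

For $\lambda>0$ one can gain volume by attaching a small sphere through a thin neck. The first nonzero eigenvalue $\lambda_1(g)$ of the Laplacian detects when this is possible.

\begin{thmB}
Suppose $\lambda>0$ and $\bg$ satisfies the smooth comparison. For every $\delta\in(0,1)$ and every
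$$\Lambda>\frac{n-2}{2}\,\lambda$$
there is $\e_0>0$ such that every metric $g$ lying $(\delta,\e_0)$-above $\bg$ with $R_g\ge R_{\bg}$, $\lambda_1(g)\ge\Lambda$ and $V(g)\le(1+\e_0)V(\bg)$ satisfies
$$V(g)\le V(\bg).$$
The equality case is as in Theorem A. For $\Lambda<\frac{n-2}{2}\lambda$ the statement is false for every $\bg$.
\end{thmB}

\begin{thmC}
Suppose $\lambda=0$ and $\bg$ satisfies the smooth comparison. For every $\delta\in(0,1)$ there is $\e_0>0$ such that every metric $g$ lying $(\delta,\e_0)$-above $\bg$ with $R_g\ge0$ and $V(g)\le(1+\e_0)V(\bg)$ is Ricci-flat. If $\bg$ is strictly stable, then $g$ is isometric to a multiple of $\bg$.
\end{thmC}

For $\lambda>0$ we have $\lambda_1(\bg)\ge n\lambda$, and $\lambda_1$ is continuous under $L^1$-convergence of uniformly equivalent metrics. Hence Theorems A and B contain Theorem \ref{yuan} in the following stronger form.

\begin{corA}
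Let $\bg$ be strictly stable with $\lambda\ne0$. For every $C_0>1$ there is $\e_0>0$ such that Theorem \ref{yuan} holds for all $g$ with $C_0^{-1}\bg\le g\le C_0\bg$ and $\|g-\bg\|_{L^1}<\e_0$.
\end{corA}

\begin{remark}
We do not decide the borderline case $\Lambda=\frac{n-2}2\lambda$, and our $\e_0$ is not effective. For hyperbolic $\bg$, Theorem A without any lower bound on $g$ would be Schoen's conjecture, which we do not address.
\end{remark}

The proof measures the distance from $g$ to $\bg$ by an energy involving a map and a spinor, and shows that a small energy can always be reduced by a fixed factor. It draws on several known ideas:
\begin{itemize}
\item Witten's positive mass argument \cite{W1} and his deformation of $d+d^*$ \cite{W2};
\item Llarull's twisted Dirac operator \cite{Ll}, and the improvement of the Lichnerowicz estimate behind Hijazi's inequality \cite{Hi};
\item Allard's constancy lemma \cite{Al}, in the spirit of \cite{DPR};
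\item the removal of regions with small boundary, as in Dong and Song \cite{DS}.
\end{itemize}

Section 2 fixes notation and Section 3 contains the variational formulas. Section 4 constructs almost parallel spinors, and Section 5 puts them in a good gauge. Section 6 proves the theorems and gives the example for Theorem B.

\section{Notations and conventions}

\begin{enumerate}
\item We write $\mu=(n-1)\lambda$, $\bar R=R_{\bg}=n\mu$, $\bar V=V(\bg)$, $J=dv_g/dv_{\bg}$, and $|E|$ for the $\bg$-volume of a set. We fix an isometric embedding $(M,\bg)\subset\mathbb R^N$, with nearest point projection $\pi$ and position vector $x$.

\item Limits in $i$, including the symbols $O$ and $o$, are taken along a fixed nonprincipal ultrafilter. This replaces repeated passage to subsequences. A parameter tends to its limit \emph{slowly} if it is chosen, depending on $i$, by the usual diagonal argument.

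\item Let $Cl$ be the Clifford bundle of $\bg$, identified with $\Lambda^*TM$. For a metric $g$, let $\iota:(TM,g)\to(TM,\bg)$ be the positive symmetric isometry. Put $\mathbb S=Cl\otimes\ell$, where $\ell$ is a flat real line bundle, and $v\cdot\phi=\iota(v)\phi$. Let $\nabla$ be $\bar\nabla$ plus left multiplication by the bivector-valued form for which this action is parallel with respect to $g$.

Locally, $\mathbb S$ is the spinor bundle of $g$ twisted by the dual of that of $\bg$ \cite{LM}. It is defined without an orientation or spin structure. Right multiplication by $Cl$ is parallel. If $\phi^t$ denotes reversal, then $\bar\nabla(\phi^t\phi')=(\nabla\phi)^t\phi'+\phi^t\nabla\phi'$.

\item For an $\mathbb S$-valued $1$-form $\Theta$, put $c\Theta=\sum e_j\cdot\Theta(e_j)$, so that $D=c\nabla$ is the Dirac operator. Put
$$Q(\Theta,\Theta')=\int\big(\la\Theta,\Theta'\ra-\la c\Theta,c\Theta'\ra\big)dv_g,\qquad Q(\Theta)=Q(\Theta,\Theta).$$
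The integrand is $\sum_{j\ne k}\la e_k\cdot e_j\cdot\Theta(e_j),\Theta'(e_k)\ra$. Hence, for a real $1$-form $\alpha$,
\begin{equation}\label{Q}
Q(\alpha\otimes\phi)=0,\qquad |Q(\Theta,\nabla\phi)|\le C\int|d^\nabla\Theta||\phi|\,dv_g .
\end{equation}

\item The truncations of a section are $\phi^{>\tau}=(1-\tau/|\phi|)_+\phi$ and $\phi^{<\tau}=\phi-\phi^{>\tau}$. Neither increases $|\nabla\phi|$.

\item Suppose $g\ge\delta\bg$ and $R_g\ge\bar R$. Then $|\alpha|_{\bg}dv_{\bg}\le C|\alpha|_gdv_g$ for every differential form $\alpha$. By the Lichnerowicz formula, $D^2-\nabla^*\nabla\ge-C$, so
\begin{equation}\label{ell}
\int|\nabla\phi|^2dv_g\le\int\big(|D\phi|^2+C|\phi|^2\big)dv_g .
\end{equation}
By Kato's inequality \cite{HSU}, $(1+L^2D^2)^{-1}$ has norm at most $2$ on $L^1$ and $L^\infty$ for small $L$. The constants depend only on $\bg$ and $\delta$.
\end{enumerate}

\section{Variational formulas}

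From now until Proposition \ref{example}, $\bg$ satisfies the smooth comparison. It is a critical point of
$$\mathscr S(g)=\int\big(R_g-(n-2)\mu\big)dv_g .$$
We have $\mathscr S(\bg)=2\mu\bar V$, and $\mathscr S''(k,k)=\frac12\int\la k,\Delta_Ek\ra$ for TT tensors $k$ \cite[Chapter 4]{Besse}. Let $\mathcal N$ be the TT kernel of $\Delta_E$, enlarged by $\mathbb R\bg$ when $\lambda=0$. The next lemma is a finite-dimensional reduction of the kind introduced by Koiso \cite{Koiso}.

\begin{lemma}\label{family}
The metric $\bg$ is stable. For every large $m$ there is a smooth family $g_z=\bg+z+O(|z|^2)$ of $C^m$ metrics, for small $z\in\mathcal N$, with constant scalar curvature, equal to $\bar R$ if $\lambda\neq0$. The function $G(z)=\mathscr S(\bg)-\mathscr S(g_z)$ is nonnegative, $\nabla^2G(0)=0$, and
\begin{equation}\label{ric}
|\nabla G(z)|+\sup|Ric_{g_z}-\mu g_z|\le o(1)\sqrt{G(z)}\qquad(z\to0).
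\end{equation}
\end{lemma}

\begin{proof}
The round sphere is strictly stable and has $\mathcal N=0$, so we may exclude it. Consider $\hat g=e^u(\bg+z+k)$ in a high Sobolev space, with $k$ TT and orthogonal to $\mathcal N$. Impose two equations:
\begin{itemize}
\item $R_{\hat g}=\bar R$ (if $\lambda=0$: $R_{\hat g}$ is constant and $\int u\,dv_{\bg}=0$);
\item $D\mathscr S_{\hat g}(e^uk')=0$ for all TT tensors $k'\perp\mathcal N$.
\end{itemize}
Their linearizations in $u$ and $k$ are multiples of $\Delta+n\lambda$ and $\Delta_E$. These are invertible on the stated spaces, the first by the Lichnerowicz--Obata theorem. The implicit function theorem gives $g_z$, with $(u,k)=O(|z|^2)$.

The smooth comparison extends to $C^m$ metrics by approximation and scaling. It gives $\mathscr S(\hat g)\le\mathscr S(\bg)$ for all solutions of the first equation. This proves stability and $G\ge0$. Also $\nabla^2G(0)=-\mathscr S''|_{\mathcal N}=0$.

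Let $E$ be the $L^2(\bg)$-gradient of $\mathscr S$ at $g_z$, multiplied by $e^u$. Its TT part is $O(|\nabla G|+G)$, by the second equation and the chain rule. Its trace and divergence with respect to $\bg$ are $O(G)+O(|z|\|E\|)$, by the first equation and the Bianchi identity. The TT decomposition therefore gives $\|E\|\le C(|\nabla G|+G)$ in Sobolev norm.

Finally, if $|\nabla^2G|\le\eta$ on the ball of radius $2|z|$, then $0\le G(z-\nabla G/\eta)\le G-|\nabla G|^2/(2\eta)$. This proves \eqref{ric}.
\end{proof}

Fix a small $\rho_0>0$. A \emph{configuration} for $g$ is a triple $(z,f,\psi)$ consisting of:
\begin{itemize}
\item a point $z\in\mathcal N$ with $|z|\le\rho_0$;
\item a Lipschitz map $f:M\to M$ with $|f-x|\le\rho_0$;
\item a Lipschitz section $\psi=\chi\sigma$ of $\mathbb S$, where $0\le\chi\le1$ and $\sigma$ takes values in $\mathrm{Spin}(n)\subset\mathbb S$ on $\Omega=\{\chi>0\}$.
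\end{itemize}
Let $\Gamma:(T_xM,\bg)\to(T_{f(x)}M,g_z)$ be $\bg$-parallel transport along the short geodesic, followed by the positive symmetric isometry from $\bg$ to $g_z$. On $\Omega$ define the isometry $A:(T_xM,g)\to(T_{f(x)}M,g_z)$ and the strain $B$ by
$$Av=\Gamma(\sigma^{-1}\iota(v)\sigma),\qquad df=(1+B)A .$$
Use $\Gamma$ to replace the twisting connection $\bar\nabla$ by $f^*\nabla^{g_z}$. This gives a connection $\nabla^f\phi=\nabla\phi-\phi\varpi$ on $\mathbb S$. Here $\varpi$ is linear in $(dx,df)$, with $C^1$ coefficients in $(x,f,z)$ that vanish when $f=x$ and $z=0$. Thus
\begin{equation}\label{conn}
|\varpi|\le C(|f-x|+|z|)(1+|df|),\qquad (\nabla_vA)w=\Gamma[\Gamma^{-1}Aw,\sigma^{-1}\nabla^f_v\sigma].
\end{equation}
The \emph{energy} of the configuration is
$$\mathscr E=G(z)+\int\big(|\nabla^f\psi|^2+\chi^2|B|^2+\chi^2(1-\chi)^2\big)dv_g .$$

We also fix a Lipschitz fiber map $\Pi$ that turns any section into one of the form $\chi\sigma$. It is the nearest point projection to $\mathrm{Spin}(n)$, multiplied by a cutoff of the distance to $\mathrm{Spin}(n)$. It fixes $\mathrm{Spin}(n)$, vanishes near $0$, and commutes with left and right multiplication by $\mathrm{Spin}(n)$. Hence $|\nabla^f\Pi\phi|\le C|\nabla^f\phi|$.

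Put $\mathscr R(B)=\sum Rm(Be_j,Be_k,e_k,e_j)$, with the curvature of $g_z$ and the sign for which $\mathscr R(1)=R_{g_z}$. Let $s_2(B)$ be the quadratic term of $\det(1+B)$.

\begin{lemma}\label{lich}
For Lipschitz sections $\phi,\phi'$,
\begin{equation}\label{L}
4Q(\nabla^f\phi,\nabla^f\phi')+\int(R_g-\bar R)\la\phi,\phi'\ra dv_g=\int\la\mathcal K\phi,\phi'\ra dv_g,
\end{equation}
where $\mathcal K$ is symmetric and $|\mathcal K|\le C(1+|df|^2)$. On $\Omega$ we have $|\mathcal K\sigma|\le C(G+|B|+|B|^2)$ and
\begin{equation}\label{K}
\la\mathcal K\sigma,\sigma\ra=R_{g_z}-\bar R+2\la Ric_{g_z},B\ra+\mathscr R(B).
\end{equation}
\end{lemma}

\begin{proof}
This is the twisted Lichnerowicz formula \cite[II.8]{LM}, extended to Lipschitz $f$ by approximation. The twisting term $\mathcal K+\bar R$ is quadratic in $df$. If $B=0$, the first Bianchi identity gives $(\mathcal K+\bar R)\sigma=R_{g_z}\sigma$. In general, the scalar part of $\sigma^{-1}(\mathcal K+\bar R)\sigma$ is $\sum Rm((1+B)e_j,(1+B)e_k,e_k,e_j)$.
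\end{proof}

We now linearize at $\bg$. Let $\mathcal X$ be the space of endomorphism fields $b\in L^2$ with $d^{\bar\nabla}b\in L^2$. Smooth fields are dense in it. For $b\in\mathcal X$ there is a unique bivector-valued $1$-form $\omega=\omega(b)$ with
\begin{equation}\label{tors}
d^{\bar\nabla}b(v,w)=[\omega_v,w]-[\omega_w,v].
\end{equation}
With all terms computed in $\bg$, put
$$\mathscr Q(b)=4Q(\omega)+\int\big(2\mu s_2(b)-\mathscr R(b)\big).$$

\begin{proposition}\label{linear}
Suppose $b\in\mathcal X$ satisfies
\begin{equation}\label{constraint}
4Q(\omega,d\eta\otimes1)=2\mu\int\eta\tr b\qquad\text{for all }\eta\in C^\infty(M).
\end{equation}
Then $\mathscr Q(b)\ge0$. If equality holds, then $b=\bar\nabla Y+\alpha+\zeta$, where $Y\in W^{1,2}$ is a vector field, $\alpha\in W^{1,2}$ is skew, and $\zeta\in\mathcal N$.
\end{proposition}

\begin{proof}
For smooth $b$, let $A=(1+tb)^{-1}$ and $g_t=A^*\bg$, with $f=\mathrm{id}$, $z=0$ and $\chi=1$. Then $B=tb$ and $\int\det(1+tb)\,dv_{g_t}=\bar V$. Since $d^{\bar\nabla}df=0$, \eqref{conn} gives $\nabla\sigma=t\omega+O(t^2)$. Put $h=-(b+b^T)$. Formula \eqref{L} for the pairs $(\sigma,\sigma)$ and $(\sigma,\eta\sigma)$ yields
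$$\mathscr Q(b)=-\tfrac12\mathscr S''(h,h),\qquad 4Q(\omega,d\eta\otimes1)-2\mu\int\eta\tr b=-\int\eta\,DR_{\bg}(h).$$
By density, the second identity holds on $\mathcal X$, and the fields $\bar\nabla Y+\alpha$ lie in the kernel of the bilinear form $\mathscr Q$.

Decompose $b=k+u\,\mathrm{id}+\bar\nabla Y+\alpha$, with $k$ TT, $\alpha$ skew, $k,u,\alpha\in L^2$ and $Y\in W^{1,2}$. Then \eqref{constraint} says that $(\Delta+n\lambda)u=0$. Hence $u=0$, with two exceptions. On the sphere, $u\,\mathrm{id}$ is a Hessian and is absorbed into $\bar\nabla Y$. For $\lambda=0$, $u$ is constant and $u\,\mathrm{id}\in\mathcal N$ lies in the kernel of $\mathscr Q$.

Now $d^{\bar\nabla}(k+\alpha)\in L^2$ and $\operatorname{div}k=0$. This system has injective symbol, so $k,\alpha\in W^{1,2}$. Therefore $\mathscr Q(b)=\mathscr Q(k)=\int\la k,-\Delta_Ek\ra$, and stability finishes the proof.
\end{proof}

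\section{Almost parallel spinors}

The aim of this section is to find a configuration of small energy.

\begin{proposition}\label{start}
Suppose $g_i\ge\delta\bg$, $R_{g_i}\ge\bar R$, and
$$\mathfrak d_i:=\min(1,|g_i-\bg|)+|J_i-1|\to0\quad\text{in }L^1(\bg).$$
Then, for suitable $\ell_i$, there are configurations $(0,\mathrm{id},\psi^0_i)$ with $\mathscr E\to0$ and $\dist(\psi_i^0,\pm1)\to0$ in measure.
\end{proposition}

The proof is an induction on scales. We first work on the unit ball $\mathbb B$, with backgrounds $\bg_i$ written in normal coordinates, converging smoothly, and $C^2$-close to the Euclidean metric. For an even Lipschitz section $\psi$ with $|\psi|\le2$, put
$$e_r(\psi)=\int_{r\mathbb B}\big(|\nabla\psi|^2+\dist(\psi,\pm1)^2\big)dv_{g_i}.$$

\begin{lemma}\label{step}
There is $\eta_0=\eta_0(n,\delta)>0$ with the following property. Suppose the hypotheses of Proposition \ref{start} hold on $\mathbb B$ relative to $\bg_i$, and $e_{1/2}(\psi_i)\le\eta_0$ for some $\psi_i$. Then $e_{3/4}(\psi_i')\to0$ for some $\psi_i'$.
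\end{lemma}

\begin{proof}
Norms in this proof are those of $L^2(g_i)$.

\emph{Step 1: the operator.} Put $d=1-|x|^2$ and $F=-K\log d$, with $K=K(n,\delta)$ large. Consider the odd symmetric operator
$$P=D+\bar\nabla F\wedge{}+i_{\bar\nabla F}.$$
When $g_i=\bg_i$, this is Witten's operator, and it annihilates $e^{-F}$. In general $P^2=\nabla^*\nabla+\frac14(R_{g_i}-R_{\bg_i})+\mathcal V_i$. Since $g_i\ge\delta\bg_i$, we have $\mathcal V_i\ge|\bar\nabla F|^2-C|\bar\nabla^2F|-C$. For compactly supported $\varphi$ this gives
\begin{equation}\label{hardy}
\|\nabla\varphi\|^2+K^2\|\varphi/d\|^2\le\|P\varphi\|^2+C_K\|\varphi\|^2 .
\end{equation}
Let $\varphi$ be in the maximal domain. Apply \eqref{hardy} to $\min(1,kd)\varphi$ and absorb the gradient of the cutoff. This shows $\varphi/d\in L^2$. Hence $P$ is essentially self-adjoint and \eqref{hardy} holds on its domain. By Kato's inequality, $e^{-tP^2}$ is bounded on $L^\infty$ uniformly in $i$, for each $t$.

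\emph{Step 2: a spectral gap.} Call a bounded sequence $\varphi_i$ \emph{tight} if $\|1_{E_i}\varphi_i\|\to0$ whenever $|E_i|\to0$. Let $\varphi^+$ be the part of positive degree. We claim that if $\varphi_i$ is tight and $\|P\varphi_i\|$ is bounded, then for $r<1$
\begin{equation}\label{gap}
\lim\|P\varphi_i\|^2\ge\lim\|1_{r\mathbb B}(\nabla\varphi_i+dF\otimes\varphi_i)\|^2+\lim\|\varphi_i^+\|^2 .
\end{equation}
By \eqref{hardy}, cutting off in the dyadic shell $d\sim2^{-k}$ produces errors whose limits tend to zero as $k\to\infty$. So we may assume the supports lie in a fixed compact set.

There $\mathcal V_i$ is bounded, and it converges in measure to the potential of the Witten Laplacian of the background. That potential equals $|\bar\nabla F|^2-\bar\Delta F$ in degree $0$. In positive degree it is larger by at least $1$, because $\bar\nabla^2F\ge K$. By tightness, in the limit we may replace $\mathcal V_i$ by this potential. We may also compute $\int|dF|^2|\varphi_i|^2$ and $\int\la dF,d|\varphi_i|^2\ra$ in the background metric. Integrating the latter by parts and completing the square gives \eqref{gap}.

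\emph{Step 3: a zero mode.} Let $\varphi_i=\zeta e^{-F}\psi_i$, where $\zeta$ is a fixed cutoff supported in $\frac12\mathbb B$ and equal to $1$ on $\frac14\mathbb B$. If $K$ is large and then $\eta_0$ is small, we have $0<\lim\|\varphi_i\|$ and $\lim\|P\varphi_i\|\le\frac12\lim\|\varphi_i\|$. Let $\varsigma$ be the limit of the spectral measures of $\varphi_i$ for $P^2$. Then $\varsigma([0,1))>0$.

For fixed $t>0$, the sequence $\varphi_i^t=e^{-tP^2}\varphi_i$ is uniformly bounded, hence tight. The odd sequence $\Phi_i=P\varphi_i^t$ is also tight. Indeed, if $T_i\to\infty$, then
$$\|\Phi_i^{>T_i}\|^2\le\la\Phi_i,\Phi_i^{>T_i}\ra=\la\varphi_i^t,P\Phi_i^{>T_i}\ra\to0,$$
because $\|P\Phi_i^{>T_i}\|$ is bounded by \eqref{hardy}, and the set $\{|\Phi_i|>T_i\}$ has volume tending to zero. Since $\Phi_i=\Phi_i^+$, \eqref{gap} gives
$$\int(s^2-s)e^{-2ts}d\varsigma(s)\ge0\qquad\text{for all }t>0.$$
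Multiplying by $e^{2t}$ and letting $t\to\infty$ shows $\varsigma((0,1))=0$. Hence $\varsigma(\{0\})>0$.

Let $t_i\to\infty$ slowly. Then $\varphi_i'=\varphi_i^{t_i}$ satisfies $\lim\|\varphi_i'\|>0$ and $\|P\varphi_i'\|\to0$. It is tight, since $\lim_i\|\varphi_i'-\varphi_i^t\|\to0$ as $t\to\infty$. By \eqref{gap}, the gradient and the positive degree part of $e^F\varphi_i'$ tend to zero locally in $L^2$. By the $L^1$ Poincar\'e inequality of the background and tightness, $|e^F\varphi_i'|$ tends locally in $L^2$ to a constant. This constant is nonzero by \eqref{hardy}. Divide by it and truncate at height $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{start}]
Fix a small $r_0$ and a point $p$. By the maximal inequality there are points $x_i\to p$ such that the averages of $\mathfrak d_i$ over $B_r(x_i)$ tend to zero uniformly in $r$. Call $k\ge0$ \emph{good} for $i$ if the ball of radius $(2/3)^kr_0$ about $x_i$, rescaled to $\mathbb B$, carries a section with $e_{1/2}\le\eta_0$.

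Since $g_i$ is smooth, large $k$ are good for each fixed $i$; take $\psi=1$. Let $k_i$ be the least good integer. If $k_i\ge1$ along the ultrafilter, Lemma \ref{step} shows that $k_i-1$ is good, a contradiction. So $k_i=0$, and the lemma gives sections on $B_{r_0/2}(p)$ whose energy tends to zero.

Cover $M$ by finitely many such convex balls, with sections $\psi_i^a$. By the Poincar\'e inequality, $\la\psi_i^a,\psi_i^b\ra$ tends to a constant $\pm1$ on each overlap. These signs form a cocycle, which defines $\ell_i$. Patch the sections by a partition of unity and apply $\Pi$. For $f=\mathrm{id}$, the strain $B$ is bounded and tends to zero in measure, so $\mathscr E\to0$.
\end{proof}

\section{The choice of gauge}

Suppose that the comparison or rigidity assertion of Theorem A, B or C fails. Then there are metrics $g_i$ satisfying its hypotheses with $\e_0=1/i$, such that
\begin{equation}\label{reverse}
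\mu\big(V(g_i)-\bar V\big)\ge0,
\end{equation}
and such that $g_i$ is not isometric to any $g_z$ with $G(z)=0$. Indeed, such a $g_z$ is Einstein, has volume $\bar V$ if $\lambda\ne0$, and is a multiple of $\bg$ in the strictly stable case.

In all three cases $V(g_i)\le(1+1/i)\bar V$. Together with the lower bound on $g_i$, this implies $\mathfrak d_i\to0$ in $L^1$. So Proposition \ref{start} applies. We usually omit the index $i$. Put
$$\mathscr D(z,f,\psi)=|z|+\int\big(|f-x|+|\psi-\psi^0|\big)dv_g .$$
An \emph{improvement} of a configuration is another one with $\mathscr E'\le\mathscr E/16$ and $\mathscr D'\le\mathscr D+\mathscr E^{1/4}$.

\begin{lemma}\label{terminal}
There are configurations admitting no improvement, with $\e_i^2:=\mathscr E>0$, $\e_i\to0$ and $\mathscr D_i:=\mathscr D\to0$.
\end{lemma}

\begin{proof}
Start from $(0,\mathrm{id},\psi^0)$, of energy $\mathscr E_0$, and improve as long as possible. Throughout, $\mathscr D\le2\mathscr E_0^{1/4}$. It suffices to show that the process stops, since a configuration of zero energy improves itself.

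Otherwise, for a fixed $g=g_i$, we get configurations with $\mathscr E\to0$ and $\mathscr D$ small. Then $\chi\to1$ in $W^{1,2}$, and $\psi$ and $\chi(f-x)$ are bounded in $W^{1,2}$. A subsequence converges to $(z,f,\sigma)$ with $G(z)=0$, $df=A$, and $\nabla A=0$ weakly. So $f$ is a local isometry from $g$ to $g_z$. It is homotopic to the identity, hence a one-sheeted covering. This was excluded.
\end{proof}

A sequence of configurations is \emph{admissible} if $\mathscr E=O(\e^2)$ and $\mathscr D\le\mathscr D_i+o(\e^{1/2})$. We will reach a contradiction by finding one with $\lim\mathscr E/\e^2<1/16$.

From now on we use the measure
$$\nu=\e^{-2}dv_g .$$
The symbols $\|\cdot\|$, $(\cdot,\cdot)$ and $Q$ refer to $\nu$, except for limit fields on $(M,\bg)$. Sets $E_i$ are \emph{negligible} if $\nu(E_i)\to0$. Let $\W$ be the space of sequences of functions or sections with $\|\Phi\|+\|\nabla\Phi\|$ bounded. A \emph{pocket} is a sequence of sets $\{w>1\}$ with $w\in\W$. Pockets have bounded measure, and a union of two pockets is a pocket.

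Identify tensors with fields on $(M,\bg)$ by $\iota$ and $\Gamma$. Identify sections of $\mathbb S$ with sections of $Cl$ by the measurable choice of sign for which $\psi^0\to1$ in measure. Then $T\mapsto\sqrt J\,T/\e$ is a unitary map from $L^2(\nu)$ to $L^2(\bg)$. \emph{Weak} and \emph{strong convergence} refer to this map. We also use it to regard a limit field as a sequence.

For a sequence of sections $\Phi\in\W$, the fields $(\psi^0)^t\Phi/\e$ are bounded in $W^{1,1}(\bg)$. Consequently,
\begin{equation}\label{compact}
\Phi/\e\text{ converges in measure},\qquad\text{and }\ \nabla\Phi\rightharpoonup0\ \text{ if }\|\Phi\|\to0 .
\end{equation}

\subsection*{A constancy lemma}
Fix an admissible sequence. Put $dm=\chi^2dv_g$ and $\theta=f_*(wm)$, where $w\in W^{1,2}$ and $0\le w\le1$. Apply the divergence theorem to $w\chi^2A^{-1}Y(f)$, for a vector field $Y$. By \eqref{conn},
$$\int\operatorname{div}_{\bg}Y\,d\theta=\int\la\bar\nabla Y,d\beta\ra+\int\la Y,d\gamma\ra,$$
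where $\beta$ and $\gamma$ are measures with
$$|\beta|\le Cf_*(w|B|m),\qquad|\gamma|\le Cf_*\big((\chi^2|\nabla w|+w\chi|\nabla^f\psi|)dv_g\big)+C|z|\theta .$$
Let $\bar\theta=\theta(M)/\bar V$. Taking $Y$ to be a gradient shows that $\theta-\bar\theta=T_0\beta+T_1\gamma$, for fixed pseudodifferential operators $T_j$ of order $-j$. Hence
\begin{equation}\label{CZ}
\theta^*:=\sup_{t>0}|e^{t\bar\Delta}\theta-\bar\theta|\le T^*\beta+CI|\gamma| .
\end{equation}
We use the following standard bounds \cite{St1,St2}. The maximal singular integral $T^*\beta=\sup_t|e^{t\bar\Delta}T_0\beta|$ is of weak type $(1,1)$ and bounded on $L^3$. The Riesz potential $I$ of order one is of weak type $(1,\frac n{n-1})$ and bounded on $L^\infty$.

Outside the open set $E_s=\{\theta^*>s\}$, the measure $\theta$ has a density within $s$ of $\bar\theta$. Moreover,
\begin{equation}\label{vitali}
\theta(E_s)\le C(s+\bar\theta)|E_s|\qquad\text{if }E_s\ne M .
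\end{equation}
To see this, consider the balls $B_r(y)$ with $y\in E_s$ and $r=\dist(y,M\setminus E_s)$. The heat kernel lower bound at a nearest point of $M\setminus E_s$ gives $\theta(B_{5r}(y))\le C(s+\bar\theta)r^n$. Now apply Vitali's covering lemma.

\begin{lemma}\label{FKlem}
Let $U=\{\chi\ge\frac12,\ |B|\le\tau_0\}$, where $\tau_0$ is a small constant. Then
\begin{equation}\label{FK}
\int w\,dm\le C\,m(w>0)^{\frac1n}\!\int\big(\chi^2|\nabla w|+\chi^2w+w\chi|\nabla^f\psi|\big)dv_g+C\int_{U^c}w(1+|B|)\,dm .
\end{equation}
Moreover, $\int_{U^c}(1+|B|^2)\,dm=O(\e^2)$.
\end{lemma}

\begin{proof}
The last assertion follows from the energy bound. By the area formula, $S=f(U\cap\{w>0\})$ has $|S|\le a:=Cm(w>0)$. Let $q=(|\gamma|+\theta)(M)$, and take $s=C_1(qa^{-(n-1)/n}+|\beta|(M))$ with $C_1$ large. By \eqref{CZ},
$$|E_s|\le C|\beta|(M)/s+C(q/s)^{n/(n-1)}<\bar V .$$
Hence
$$\int_Uw\,dm\le\theta(S)\le2sa+Cs|E_s|\le Ca^{1/n}q+C|\beta|(M).$$
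The contribution of $U$ to $|\beta|(M)$ is at most $C\tau_0\int w\,dm$, and is absorbed.
\end{proof}

\subsection*{Removing pockets}
The metrics $g_i$ satisfy no uniform Sobolev inequality. We now arrange that $\psi$ essentially vanishes wherever $\W$ fails to be compact.

\begin{lemma}\label{pockets}
There is an admissible sequence with the following properties.
\begin{itemize}
\item[(R1)] The set $\{0<\chi<1\}$ is negligible, and so is $\Omega\cap Z$ for every pocket $Z$.
\item[(R2)] $\sup|f-x|\to0$, $\|1_\Omega B\|$ is bounded, and $|df|\le C$ almost everywhere outside $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the sequence of Lemma \ref{terminal}. Put $\kappa(t)=\min(1,(4t-2)_+)$, $\Omega_1=\{\chi>\frac12\}$ and $\psi_1=\kappa(\chi)\sigma$. For a pocket $Z=\{w>1\}$, put $\tilde w=\min(1,(2w-1)_+)$. Applying \eqref{FK} to $\tilde w$ gives
$$\gamma_0:=\sup_Z\lim\nu(\Omega_1\cap Z)<\infty .$$
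Take increasing pockets $Z^k=\{w^k>1\}$ approaching the supremum, and let $Z_*=Z^k$ with $k\to\infty$ slowly. Then $\lim\nu(\Omega_1\cap Z_*)=\gamma_0$, and $(\Omega_1\cap Z)\setminus Z_*$ is negligible for every pocket $Z$. It follows that $\Psi=1_{Z_*}\psi_1$ satisfies $\lim_i\|\Psi-\tilde w^k\psi_1\|\to0$ as $k\to\infty$.

We claim that
\begin{equation}\label{dual}
\lim|(\Psi,D\Phi)|\le C\lim\|\Phi\|\qquad\text{for all }\Phi\in\W .
\end{equation}
The section $\Phi^{>\tau}$ vanishes outside a pocket. Therefore
$$\lim(\Psi,D\Phi^{>\tau})=\lim(\psi_1,D\Phi^{>\tau})=\lim(D\psi_1,\Phi^{>\tau}).$$
By \eqref{conn}, $|D\psi_1|\le C(1+|B|+|\nabla^f\psi|)1_{\Omega_1}$. So the last limit is bounded by $C(\sqrt{\gamma_0}+1)\lim\|\Phi\|$, independently of $\tau$. On the other hand,
$$|(\Psi,D\Phi^{<\tau})|\le C\|\Psi-\tilde w^k\psi_1\|\,\|\nabla\Phi\|+\tau\|D(\tilde w^k\psi_1)\|_{L^1(\nu)} .$$
Letting $i\to\infty$, then $\tau\to0$, then $k\to\infty$ proves \eqref{dual}.

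Let $\Psi_L=(1+L^2D^2)^{-1}\Psi$. By the spectral theorem,
$$\|D\Psi_L\|^2+L^{-2}\|\Psi-\Psi_L\|^2=(\Psi,D^2\Psi_L).$$
By \eqref{ell}, $D\Psi_L\in\W$. Applying \eqref{dual} to it bounds the limit of the left side independently of $L$. Let $L\to0$ slowly, approximate by smooth sections, and take norms. This gives Lipschitz functions $w_*\in\W$ with $\|w_*-1_{Z_*}\kappa(\chi)\|\to0$.

Replace $\chi$ by $\chi'=\kappa(\kappa(\chi)-w_*)$. The new sequence is admissible. The set $\{\chi'>0\}$ lies in $\Omega_1$ and meets $Z_*$ negligibly, so it meets every pocket negligibly. The set $\{0<\chi'<1\}$ lies in $\{w_*>\frac14\}\cup\{\chi(1-\chi)>\frac18\}$, which is a pocket. This proves (R1).

For (R2), let $u=|f-x|$ and $a(t)=m(u>t)$. Then $a(t)\to0$ for each $t>0$. Since $|\nabla u|\le C(1+|B|)$, applying \eqref{FK} to $\min(1,(u-t)_+/\tau)$ gives, for $\tau\le1$,
$$a(t+\tau)\le C\tau^{-1}a(t)^{1/n}(a(t)+\e^2)+C\e^2 .$$
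As long as $a(t)\ge4C\e^2$, a step of length $\tau=8Ca(t)^{1/n}$ halves $a$. The sum of these lengths tends to zero. Hence $a(t)=O(\e^2)$ for every $t>0$.

Thus $\chi(u-t)_+\in\W$. By (R1), $\Omega\cap\{u>t_i\}$ is negligible for some $t_i\to0$. Replace $f$ by $\pi(x+\chi(f-x)^{<t_i})$. The new map is the identity outside $\Omega$. Within $\Omega$ it differs from $f$ only on a negligible set, where its differential is at most $C(1+\chi|B|+|\nabla\chi|)$. So it is admissible and satisfies (R2).
\end{proof}

\begin{lemma}\label{smooth}
Assume {\rm(R1)}. Let $\Phi$ be Lipschitz sections and $\Theta$ be $\mathbb S$-valued $1$-forms, both vanishing outside $\Omega$. Suppose that $|\Phi|\le a$ for a constant $a>0$, that $\|\Theta\|$ is bounded, and that
$$|\nabla\Phi-\Theta|\le C+F,\qquad\|F\|\to0 .$$
Let $\Theta_\infty$ be the weak limit of $\Theta$. Then there are Lipschitz sections $\phi$ with $|\phi|\le3a$, $\|\phi\|\to0$ and $\lim\|\nabla\phi\|\le\sqrt n\lim\|\Theta\|$, such that $\Xi=\Theta-\nabla\phi-\Theta_\infty$ satisfies
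$$\Xi\rightharpoonup0,\qquad\|c\Xi\|\to0 .$$
\end{lemma}

\begin{proof}
Put $\vartheta=c\Theta$. We first show that
\begin{equation}\label{orth}
(\vartheta,\Psi)\to0\quad\text{whenever }\Psi\in\W\text{ and }\Psi/\e\to0\text{ in measure}.
\end{equation}
The section $\Psi^{>1}$ lives on a pocket, which meets $\Omega$ negligibly. Hence
$$(\vartheta,\Psi^{>1})=(D\Phi,\Psi^{>1})+o(1)=(\Phi,D\Psi^{>1})+o(1)\to0 .$$
For the remaining part, put $w=(|\Psi^{<1}|-\tau_i\e)_+$, with $\tau_i\to0$ so slowly that $V_g(w>0)\to0$. Applying \eqref{FK} to $w^2$ gives, for any $\tau>0$,
$$\int w^2\chi^2d\nu\le o(1)+C\int_{U^c}w^2(1+|B|)\chi^2d\nu\le o(1)+C\tau^2 .$$
Here we used that $\Omega\cap\{w>\tau\}$ is negligible. So $\|1_\Omega\Psi^{<1}\|\to0$, which proves \eqref{orth}.

For small fixed $L$, put $\vartheta_L=(1+L^2D^2)^{-1}\vartheta\in\W$. Suppose $|E_i|\to0$, and put $\Psi=(1+L^2D^2)^{-1}(1_{E_i}\vartheta_L)\in\W$. The $L^1$ bound for the resolvent gives $\Psi/\e\to0$ in $L^1$. By \eqref{orth}, $\|1_{E_i}\vartheta_L\|^2=(\vartheta,\Psi)\to0$. Together with \eqref{compact}, this shows that $\vartheta_L$ converges strongly.

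For $L'<L$, the spectral theorem gives $\|\vartheta_{L'}-\vartheta_L\|^2\le\|\vartheta_{L'}\|^2-\|\vartheta_L\|^2$. So $\vartheta_L$ still converges strongly when $L\to0$ slowly. For this choice, $\phi_0=L^2D\vartheta_L$ satisfies $\|\phi_0\|\to0$ and $D\phi_0=\vartheta-\vartheta_L$. By \eqref{ell} and \eqref{compact}, $\phi_0$ has all the required properties except the pointwise bound. We may take it to be smooth, after an arbitrarily small change in $W^{1,2}$.

Put $\Phi'=\Phi-\phi_0$ and $\Psi=(\Phi')^{>2a}$. The set $E=\{\Psi\ne0\}$ lies in $\{|\phi_0|>a\}$, so it is negligible. Since $D\Phi'=(D\Phi-\vartheta)+\vartheta_L+o(1)$, we get $\|1_ED\Phi'\|\to0$. The Lichnerowicz formula for the pair $(\Phi',\Psi)$ gives
$$\|\nabla\Psi\|^2\le(\nabla\Phi',\nabla\Psi)\le\|1_ED\Phi'\|\,\|D\Psi\|+C\|\phi_0\|^2 .$$
So $\|\nabla\Psi\|\to0$, and $\phi=\phi_0+\Psi$ has all the required properties.
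\end{proof}

The next lemma uses the Dirac operator in place of a Hodge decomposition, for which we have no uniform estimates.

\begin{lemma}\label{gauge}
There is an admissible sequence satisfying {\rm(R1)}, {\rm(R2)} and
\begin{itemize}
\item[(R3)] $1_\Omega B$ converges strongly.
\end{itemize}
\end{lemma}

\begin{proof}
Start with Lemma \ref{pockets}, and let $b$ be the weak limit of $1_\Omega B$. For $0<\rho<1$, define $\eta:\mathbb R^N\to\mathbb R^{2N}$ by
$$\eta(y)=\big(\rho\cos(y_k/\rho),\ \rho\sin(y_k/\rho)\big)_{k}.$$
Then $d\eta^Td\eta=1$. For each component $\eta_a$, put
$$\alpha_a=1_\Omega\,(d\eta_a)_f(df-A),\qquad\Phi=\eta_a(f)\psi,\qquad\Theta=\alpha_a\otimes\psi+\eta_a(f)\nabla^f\psi .$$
By \eqref{conn} and (R2), Lemma \ref{smooth} applies and gives $\phi_a$ with $|\phi_a|\le3\rho$. Below, $C$ and $O(\cdot)$ do not depend on $\rho$ unless indicated.

Since $d(df)=0$ and Hessians are symmetric, $\chi|d\alpha_a|\le C_\rho(|B|+|\nabla^f\psi|)$ on $\Omega$. Also $|\nabla\psi|\le C(1+|B|+|\nabla^f\psi|)1_\Omega$. Hence \eqref{Q} gives
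$$\lim|Q(\alpha_a\otimes\psi,\nabla\phi_a)|\le C\lim\int\big(\chi|d\alpha_a|+|\alpha_a||\nabla\psi|\big)|\phi_a|\,d\nu\le C\rho .$$
Moreover, $Q(\alpha_a\otimes\psi)=0$, and $Q(\nabla\phi_a)\le C\|\phi_a\|^2\to0$ by \eqref{ell}. So $\lim Q(\Theta-\nabla\phi_a)\le C\rho$.

On the other hand, Lemma \ref{smooth} gives
$$\lim Q(\Theta-\nabla\phi_a)=Q(\Theta_\infty)+\lim\|\Xi\|^2 .$$
Here $\Theta_\infty=(d\eta_a\circ b)\otimes1+O(\rho)$, so $Q(\Theta_\infty)=O(\rho)$. Thus $\lim\|\Xi\|^2\le C\rho$.

Define the $\mathbb R^N$-valued function $\xi=(d\eta_x)^T(\la\phi_a,\psi\ra)_a$. It vanishes outside $\Omega$, and it satisfies $|\xi|\le C\rho$ and $\|\xi\|\to0$. Differentiating it and using $\sup|f-x|\to0$, we obtain
$$\lim\|\chi^2(df-A)-d\xi-b\|^2\le C\rho .$$
Let $\rho\to0$ slowly, and put $f'=\pi(x+\chi^2(f-x)-\xi)$.

On $\{\chi=1\}$ we have $df'-A'=df-A-d\xi+o(1)$ in $L^2(\nu)$, and this converges strongly to $b$. On the negligible set $\{0<\chi<1\}$,
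$$|df'|\le C\big(1+|\chi^2(df-A)-d\xi|+|f-x||\nabla\chi|\big),$$
which tends to zero in $L^2(\nu)$ there. Outside $\Omega$, $f'$ is the identity. Finally, the form $\varpi$ changes by at most $C|f'-f|(1+|df|)+C|df'-df|$, which is bounded in $L^2(\nu)$. So $(z,f',\psi)$ is admissible and satisfies (R1)--(R3).
\end{proof}

\section{Volume comparison for closed Einstein manifolds}

Call an admissible sequence \emph{regular} if it satisfies (R1)--(R3). For such a sequence, let $b$ be the strong limit of $1_\Omega B$. The map $f$ is not known to be injective, but it preserves the total volume to second order.

\begin{lemma}\label{volume}
For a regular sequence,
$$\int\chi^2\big(1+\tr B+s_2(B)\big)dv_g=V(g_z)+o(\e^2).$$
\end{lemma}

\begin{proof}
Use \eqref{CZ} with $w=1$ and $E=E_{1/4}$. Then $\bar\theta\to1$ and $|E|\to0$. Fix a small $\tau>0$. By (R3),
$$\int_{|B|>\tau}(1+|B|^2)\,dm+\int_{|B|\le\tau}|B|^3dm=o(\e^2).$$
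Outside $E$ the density of $\theta$ is at most $2$. So we can write $\beta=\beta_1+\beta_2$, with $|\beta_1|(M)\le C\tau\theta(E)+o(\e^2)$ and $\|\beta_2\|_{L^3}^3=o(\e^2)$. Here $\beta_2$ is the part outside $E$ that comes from $\{|B|\le\tau\}$.

Similarly, $\chi|\nabla^f\psi|\le\tau\chi^2+|\nabla^f\psi|^2/\tau$ gives $|\gamma|\le C\tau\,dv_{\bg}+\gamma_1$, with $\gamma_1(M)\le C\tau\theta(E)+O(\e^2)$. For small $\tau$, \eqref{CZ} yields
$$|E|\le C\tau\theta(E)+o(\e^2)+C\gamma_1(M)^{n/(n-1)} .$$
With \eqref{vitali}, this gives $|E|+\theta(E)=o(\e^2)$.

Let $U_1=\{\chi=1,\ |B|\le\tau\}$, so that $m(U_1^c)=o(\e^2)$. Enlarge $E$ by the set where the density of $f_*(1_{U_1^c}m)$ exceeds $\frac14$. We still have $|E|+\theta(E)=o(\e^2)$.

Let $\mathbf n(y)$ be the number of preimages of $y$ in $U_1$. By the area formula, the density of $f_*(1_{U_1}m)$ lies between $0.9\,\mathbf n$ and $1.1\,\mathbf n$. Outside $E$ this density lies in $[\bar\theta-\frac12,\bar\theta+\frac14]$, so $\mathbf n=1$ there. Therefore
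$$\int_{U_1}\det(1+B)\,dv_g=\int\mathbf n\,dv_{g_z}=V(g_z)+o(\e^2).$$
The terms of degree at least three, and the integral over $U_1^c$, contribute $o(\e^2)$.
\end{proof}

\begin{proposition}\label{main}
For a regular sequence, $b\in\mathcal X$, $\mathscr Q(b)=0$, and \eqref{constraint} holds. Moreover, $G(z)=o(\e^2)$, and there are Lipschitz sections $\phi$, uniformly bounded and with $\|\phi\|\to0$, such that $\nabla^f(\psi-\phi)$ converges strongly to $\omega(b)$.
\end{proposition}

\begin{proof}
Let $\omega$ be the weak limit of $\nabla^f\psi$. It is bivector-valued, because $d\chi$ lives on a negligible set. As $\mathbb R^N$-valued forms,
$$d\big(\chi^2(df-A)\big)=2\chi\,d\chi\wedge(df-A)-\chi^2\big(d^\nabla A+\mathrm{II}((df-A)\wedge A)\big),$$
where $\mathrm{II}$ is the $g_z$-Hessian of the embedding. Divide by $\e$ and pass to the limit in distributions. By \eqref{conn}, the tangential part is \eqref{tors}. So $b\in\mathcal X$ and $\omega=\omega(b)$.

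If $\lambda>0$, put $v=\lim\nu(\Omega^c)$. This is finite, by the bound $\lambda_1(g)\ge\Lambda$ applied to $1-\chi$. If $\lambda\le0$, put $v=0$. In all cases, \eqref{reverse} gives
$$\lim\e^{-2}\mu\Big(\bar V-\int\chi^2dv_g\Big)\le\mu v .$$
Combine this with \eqref{K}, \eqref{ric}, Lemma \ref{volume} and the identity $(R_{g_z}-\bar R+2\mu)V(g_z)=2\mu\bar V-G$. We get
\begin{equation}\label{upper}
\lim(\mathcal K\psi,\psi)\le2\mu v-\lim\frac G{\e^2}+\int\big(\mathscr R(b)-2\mu s_2(b)\big)dv_{\bg}.
\end{equation}
Then \eqref{L} gives $\int\chi^2(R_g-\bar R)\,dv_g=O(\e^2)$. The integrand is nonnegative. So applying \eqref{L} to $(\psi,\eta\psi)$ and dividing by $\e$ gives \eqref{constraint}. By Proposition \ref{linear}, $\mathscr Q(b)\ge0$.

Apply Lemma \ref{smooth} with $\Phi=\psi$ and $\Theta=\nabla^f\psi$, and put $\psi'=\psi-\phi$. By \eqref{conn}, $\|\phi\varpi\|\to0$. Hence
$$\nabla^f\psi'=\omega+\Xi,\qquad\Xi\rightharpoonup0,\qquad\|c\Xi\|\to0 .$$
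Put $t=|\psi'|$ and $W=\max(t,\tau)^{-2/(n-1)}$, for a small fixed $\tau>0$. We apply \eqref{L} to $(\psi',W\psi')$. On $\{\chi=1\}$ we have $|W-1|\le C|\phi|$. So Lemma \ref{lich} and (R1)--(R3) give $(\mathcal K\psi',W\psi')=(\mathcal K\psi,\psi)+o(1)$. Since $R_g\ge\bar R$,
\begin{equation}\label{test}
4\lim Q\big(\nabla^f\psi',\nabla^f(W\psi')\big)\le\lim(\mathcal K\psi,\psi).
\end{equation}

The form $\omega$ has no scalar part, and $\psi'\to1$ in measure. Hence $dt=\la\Xi,\psi'/t\ra+o(1)$ in $L^2(\nu)$. In particular, $dW\cdot\psi'\rightharpoonup0$, while $c\nabla^f\psi'$ converges strongly. Therefore
$$\lim Q\big(\nabla^f\psi',\nabla^f(W\psi')\big)=Q(\omega)+\lim\int\big(W|\Xi|^2+tW'(t)|dt|^2\big)d\nu .$$
We now use the refined Kato inequality: if $c\Xi=0$ and $|e|=1$, then $|\la\Xi,e\ra|^2\le\frac{n-1}n|\Xi|^2$. Putting $X=\lim\int W|\Xi|^2d\nu$, it gives
\begin{equation}\label{kato}
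\lim\int W|dt|^2d\nu\le\frac{n-1}nX .
\end{equation}
Since $tW'\ge-\frac2{n-1}W$, inequalities \eqref{upper}--\eqref{kato} combine to
\begin{equation}\label{final}
\mathscr Q(b)+\lim\frac G{\e^2}+\frac{4(n-2)}nX\le2\mu v .
\end{equation}
All terms on the left are nonnegative. For $\lambda\le0$ they therefore vanish.

For $\lambda>0$, put $H(t)=\int_t^1\sqrt W$. Then $\|H(t)-H(0)1_{\Omega^c}\|\to0$, and $V_g(\Omega^c)\to0$. The eigenvalue bound and \eqref{kato} give
$$\Lambda H(0)^2v\le\frac{n-1}nX .$$
As $\tau\to0$, we have $H(0)\to\frac{n-1}{n-2}$. Thus
$$2\mu v\le\frac{2(n-1)^2\lambda}{n\Lambda H(0)^2}X,$$
and the coefficient of $X$ tends to $\frac{2(n-2)^2\lambda}{n\Lambda}$. This is less than $\frac{4(n-2)}n$ exactly when $\Lambda>\frac{n-2}2\lambda$. For small $\tau$, all terms in \eqref{final} again vanish. Since $W$ is bounded below, $X=0$ means $\|\Xi\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorems A, B and C]
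Take the regular sequence of Lemma \ref{gauge}. By Propositions \ref{main} and \ref{linear}, $b=\bar\nabla Y+\alpha+\zeta$. Approximate $Y$ and $\alpha$ in $W^{1,2}$ by smooth fields $Y'$ and $\alpha'$. Let $\hat\alpha$ be the bivector with $[w,\hat\alpha]=\alpha'w$. Put
$$z'=z-2\e\zeta,\qquad f'=\exp_f(-\e Y'(f)),\qquad\psi'=\psi\,e^{\e\hat\alpha}.$$
By Lemma \ref{family}, $G(z')=o(\e^2)$. The new sequence is regular, and its strain converges to $b'=b-\bar\nabla Y'-\alpha'-\zeta$. We can make $b'$ as small as we wish in $\mathcal X$.

Apply Proposition \ref{main} to the new sequence, and put $\psi''=\Pi(\psi'-\phi)$. Then
$$\lim\|\nabla^{f'}\psi''\|\le C\|\omega(b')\|_{L^2}.$$
Outside a negligible set, either $\chi=1$ and $|\psi''-\psi'|\le C|\phi|$, or $\chi=0$, $|\psi''|\le C|\phi|$ and $|df'|\le C$. With (R3), this shows that $(z',f',\psi'')$ is admissible and
$$\lim\mathscr E/\e^2\le C\|b'\|_{\mathcal X}^2<\tfrac1{16}.$$
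For some $i$, this is an improvement of the configuration in Lemma \ref{terminal}, a contradiction. The last assertion of Theorem B is the next proposition.
\end{proof}

\begin{proposition}\label{example}
Let $\bg$ be any Einstein metric with $\lambda>0$, and let $0<\Lambda<\frac{n-2}2\lambda$. For every $\e_0>0$ there is a metric $g\ge(1-\e_0)\bg$, conformal to $\bg$, with
$$R_g\ge R_{\bg},\qquad\lambda_1(g)\ge\Lambda,\qquad V(\bg)<V(g)<(1+\e_0)V(\bg).$$
\end{proposition}

\begin{proof}
Suppose first that $\bg$ is not the round sphere, so that $\mathcal L=-\Delta-n\lambda$ is invertible. Fix $\Lambda'$ between $\Lambda$ and $\frac{n-2}2\lambda$, and put $a_n=(n-2)|\mathbb S^{n-1}|$. Let $r$ be the distance from a point $p$, and let $\eta$ be a cutoff equal to $1$ near $p$.

\emph{Construction.} We have $\mathcal L(\eta(r^{2-n}+r^{5/2-n}))=a_n\delta_p+F_0$, where $F_0$ is integrable, smooth away from $p$, and positive near $p$. Choose $F>0$, smooth away from $p$ and equal to $F_0$ near $p$, with $\int F$ small. Solve $\mathcal Lw_0=F-F_0$.

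For small $c>0$, define $\varrho$ and $s$ by
$$|\mathbb S^n|\varrho^n=v:=a_nc/\Lambda',\qquad s=c^{2/(n-2)}/(2\varrho).$$
Put $r_s=(r^2+s^2)^{1/2}$, $U=c\,r_s^{2-n}$, and
$$u=1+\eta\,(U+c\,r_s^{5/2-n})+cw_0,\qquad g=u^{4/(n-2)}\bg .$$
Then $u\ge1-Cc$. The metric $U^{4/(n-2)}g_{\mathrm{Eucl}}$ is a round sphere of radius $\varrho$ and volume $v$, with equator $\{r=s\}$.

\emph{Scalar curvature.} With $q=\frac{n+2}{n-2}$, the inequality $R_g\ge\bar R$ reads $-\Delta u\ge\frac{n(n-2)}4\lambda(u^q-u)$. In a small fixed ball about $p$, the right side is at most $C(U+U^q)$, while
$$-\Delta u\ge\tfrac{n(n-2)}4\varrho^{-2}U^q+(C^{-1}r_s^{-3/2}-C)U .$$
So the inequality holds there for small $c$. Outside this ball, the difference of the two sides is $cF+o(c)>0$.

\emph{Volume.} Integrating the equation for the limit of $(u-1)/c$ gives
$$\int(u-1)=-\frac{c}{n\lambda}\Big(a_n+\int F\Big)+o(c).$$
Expand $u^{2n/(n-2)}$ separately on $\{U\le1\}$ and $\{U\ge1\}$. This yields
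$$V(g)-\bar V=v+\frac{2n}{n-2}\int(u-1)+o(c)=c\left(\frac{a_n}{\Lambda'}-\frac{2(a_n+\int F)}{(n-2)\lambda}\right)+o(c).$$
This tends to zero, and it is positive if $\int F$ and then $c$ are small.

\emph{Eigenvalue.} Let $c\to0$, and let $\varphi$ be a normalized first eigenfunction. We may assume that its eigenvalue stays bounded. On $\{r\ge c^{1/(n-2)}\}$, the metric $g$ is uniformly equivalent to $\bg$. There $\varphi$ converges in $L^2$ to some $\varphi_0\in W^{1,2}(M)$ with mean zero.

On the complement, $g$ is uniformly equivalent to the sphere of radius $\varrho$ with a small cap removed. Let $k/\sqrt v$ be the mean of $\varphi$ there. The Poincar\'e inequality gives $\int\varphi_0^2+\lim k^2=1$. By the trace inequality, the mean of $\varphi$ on $\{r=s\}$ is $(k+o(1))/\sqrt v$. On $\{r=r_1\}$, for a small fixed $r_1$, the mean is bounded. Moreover,
$$\int_s^{r_1}u^{-2}r^{1-n}dr\le(1+o(1))\int_0^\infty\frac{r^{1-n}\,dr}{(1+cr^{2-n})^2}=\frac{1+o(1)}{(n-2)c}.$$
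By the Cauchy--Schwarz inequality along rays, the energy of $\varphi$ in $\{s<r<r_1\}$ is at least $(1-Cr_1^2)\Lambda'k^2-o(1)$. Letting $r_1\to0$, we obtain
$$\lim\lambda_1(g)\ge\int|d\varphi_0|^2+\Lambda'\lim k^2\ge\min(n\lambda,\Lambda')>\Lambda .$$

On the round sphere, perform the construction symmetrically at two antipodal points. The operator $\mathcal L$ is invertible on even functions, and the estimates are the same.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986).
\bibitem{Besse} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Volume et entropie minimale des espaces localement sym\'etriques}, Invent. Math. 103 (1991).
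\bibitem{CEM} J. Corvino, M. Eichmair and P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. 357 (2013).
\bibitem{DK} M. Dahl and K. Kr\"oncke, \emph{Local and global scalar curvature rigidity of Einstein manifolds}, arXiv:2109.09556.
\bibitem{DWW1} X. Dai, X. Wang and G. Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent. Math. 161 (2005).
\bibitem{DWW2} X. Dai, X. Wang and G. Wei, \emph{On the variational stability of K\"ahler--Einstein metrics}, Comm. Anal. Geom. 15 (2007).
\bibitem{DPR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathscr A$-free measures and applications}, Ann. of Math. 184 (2016).
\bibitem{DS} C. Dong and A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025).
\bibitem{HSU} H. Hess, R. Schrader and D. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977).
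\bibitem{Hi} O. Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. 104 (1986).
\bibitem{JLW} X. Jiang, M. Li and Z. Wang, \emph{On the proof of Bray's conjecture}, arXiv:2608.20215.
\bibitem{Koiso} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983).
\bibitem{Kwong} K.-K. Kwong, \emph{An improved volume bound under Ricci and scalar curvature lower bounds}, arXiv:2608.19196.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton Univ. Press, 1989.
\bibitem{Lee} M.-C. Lee, \emph{Quantification of scalar curvature under $C^0$ convergence using smoothing}, arXiv:2604.17759.
\bibitem{Ll} M. Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. 310 (1998).
\bibitem{MY1} L. Mazurowski and X. Yao, \emph{Scalar curvature under weak limits of manifolds}, arXiv:2605.03136.
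\bibitem{MY2} L. Mazurowski and X. Yao, \emph{Scalar curvature lower bounds and convergence in measure}, arXiv:2609.34141.
\bibitem{St1} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.
\bibitem{St2} E. M. Stein, \emph{Harmonic analysis}, Princeton Univ. Press, 1993.
\bibitem{W1} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).
\bibitem{W2} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982).
\bibitem{Yuan} W. Yuan, \emph{Volume comparison with respect to scalar curvature}, arXiv:1609.08849.
\bibitem{Zhang} Y. Zhang, \emph{Scalar curvature volume comparison theorems for almost rigid sphere}, arXiv:1909.00909.
\end{thebibliography}

\end{document}
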